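\documentclass{amsproc}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[$H_\infty$-calculus for Douglis-Nirenberg systems: optimal moduli]
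{Bounded $H_\infty$-calculus for pseudodifferential Douglis-Nirenberg systems: the optimal moduli of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the moduli of continuity for which parameter-elliptic pseudodifferential Douglis-Nirenberg systems on $\rz^n$ have a bounded $H_\infty$-calculus in Sobolev spaces. For general symbols, the H\"older condition of Denk, Saal, and Seiler is replaced by a square Dini condition, which cannot be weakened. For classical symbols acting in $L_p$, it suffices that the mean oscillation on balls of radius $t$ is $O((\log\log 1/t)^{-1/2})$. This modulus is optimal, even among continuous coefficients. Uniform continuity gives maximal regularity but, in contrast to the case of a single order, it does not give bounded imaginary powers, not even for differential systems.
\end{abstract}

\maketitle
\tableofcontents

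\section{Introduction}

Quasilinear parabolic problems are often solved by means of maximal regularity of their linearizations. A bounded $H_\infty$-calculus in the sense of McIntosh \cite{Mc} gives more. In $L_p$-spaces it implies maximal regularity if the angle is less than $\pi/2$, and it also identifies the domains of fractional powers. The coefficients of a linearization are no smoother than the solution, so one wants to know how little regularity these properties require.

For elliptic differential operators of a single order in $L_p$, no particular modulus of continuity is needed. After the work of Amann, Hieber, and Simonett \cite{AHS}, the calculus was obtained for uniformly continuous coefficients by Duong and Simonett \cite{DuSi}, and for coefficients of vanishing mean oscillation by Duong and Yan \cite{DuYa}. Pseudodifferential operators with H\"older continuous symbols were treated by Escher and Seiler \cite{EsSe}. Denk, Saal, and Seiler \cite[Theorems 4.5 and 5.4]{DSS} established the calculus for parameter-elliptic systems with components of order $l_i+m_j$ and type $(1,\delta)$, acting in $\bigoplus_i H^{s-l_i}_p$. They require the $i$-th row to be H\"older continuous with an exponent strictly larger than
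\begin{equation}\label{tau}
 \tau_i=\max\Big(s-l_i,\ \frac{l_i-s}{1-\delta}\Big).
\end{equation}
Later work concerns maximal regularity for more general mixed-order systems \cite{DeSe}, \cite{DeKa}, and the calculus for block operator matrices under additional conditions in scales of fractional domains \cite{AgHu}. We know of no result that determines the regularity needed for mixed-order systems.

This paper replaces the H\"older hypothesis by optimal ones. Theorem \ref{main} gives the calculus if the modulus of continuity $\omega_i$ of each row satisfies
\begin{equation}\label{dini}
 \int_0^1\Big(\frac{\omega_i(t)}{t^{\tau_i}}\Big)^2\,\frac{dt}{t}<\infty .
\end{equation}
If the rows with $s=l_i$ have classical symbols, the same theorem asks much less of these rows. Their mean oscillation on balls of radius $t$ need only be $O(\omega_*(t))$, where
\begin{equation}\label{loglog}
 \omega_*(t)=\big(\log\log(e^e+1/t)\big)^{-1/2}.
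\end{equation}
This admits discontinuous coefficients such as $\sin\log\log(e+1/|x|)$. Muckenhoupt weights and lower order perturbations are allowed throughout.

Section \ref{sec:opt} shows that neither condition can be relaxed. Without \eqref{dini} the system need not be bounded; for $s=l_i$ and $\delta=0$ this is due to Coifman and Meyer \cite{CoMe}. Beyond \eqref{loglog} the system remains bounded and $\mathcal R$-sectorial, but its imaginary powers can be unbounded (Theorem \ref{counter}). The construction also shows that the theorem of Duong and Simonett does not extend to differential systems of mixed order.

The proof replaces the diagonalization used in \cite{DSS} by a triangular factorization. After a paradifferential symbol smoothing \cite{Bo} in Section \ref{sec:def}, we order the dyadic frequency blocks of all components by their spectral size. In Section \ref{sec:ell} we factorize the system along this chain, in the sense of Gohberg and Krein \cite{GoKr}. The system is then similar to an operator that has the same domain as its adjoint, and a known Hilbert space argument (cf.\ \cite{AMN}) yields the calculus in Section \ref{sec:calc}. The role of triangular truncation in the perturbation theory of the calculus goes back to McIntosh and Yagi \cite{McYa} and was developed by Kalton \cite{Ka}.

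The shape of \eqref{loglog} has a simple explanation. There are $N\approx\log(1/t)$ dyadic blocks below the frequency $1/t$. Triangular truncation on $N$ blocks costs a factor $\log N$ \cite{KwPe}. This loss first occurs in the terms that are quadratic in the oscillation.

\section{Douglis-Nirenberg systems: Definitions and basic estimates}\label{sec:def}

\subsection{Symbols and systems}

Fix $\chi\in C_c^\infty(\rz^n)$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Put $J_k=\chi(2^{-k}D)$ for $k\in\mathbb Z$, $\Delta_0=J_0$, and $\Delta_k=J_k-J_{k-1}$ for $k\ge1$. On symbols, $J_k$ acts in the variable $x$. A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. With $b_B$ the mean of $b$ over $B$, we set
$$\|b\|_\omega=\sup|b|+\sup_{B=B(x,t)}\frac1{\omega(t)|B|}\int_B|b-b_B| .$$

\begin{definition}
Let $\mu\in\rz$ and $0\le\delta<1$. The class $L_\infty S^\mu$ consists of the functions $a(x,\xi)$, measurable in $x$ and smooth in $\xi$, with $|\partial_\xi^\beta a|\le C_\beta\spk{\xi}^{\mu-|\beta|}$ for all $\beta$. Such a symbol belongs to $\calC^\omega S^\mu_\delta$ if
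$$|(1-J_j)\partial_\xi^\beta a(x,\xi)|\le C_\beta\spk{\xi}^{\mu-|\beta|}\,\omega\big(2^{-j}\spk{\xi}^\delta\big)\qquad\forall\;j,\beta,x,\xi.$$
It belongs to $\calV^\omega S^\mu$ if $a(x,\xi)=\sum_\nu b_\nu(x)c_\nu(\xi)$ with
$$\sum_\nu\|b_\nu\|_\omega\,\sup_\xi\spk{\xi}^{|\beta|-\mu}|\partial^\beta c_\nu(\xi)|<\infty\qquad\forall\;\beta.$$
\end{definition}

For $\omega(t)=t^\gamma$ we write $\calC^\gamma S^\mu_\delta$. This class contains the H\"older-Zygmund class $\calC^\gamma_*S^\mu_\delta$ of \cite{DSS}, and hence $S^\mu_{1,\delta}$. The class $\calV^\omega S^\mu$ contains the symbols of differential operators whose coefficients have finite norm $\|\cdot\|_\omega$. By expansion in spherical harmonics, it also contains $(1-\chi(\xi))a_0(x,\xi)$ if $a_0$ is homogeneous of degree $\mu$ in $\xi$ and $\sup_{|\xi|=1}\|\partial^\beta_\xi a_0(\cdot,\xi)\|_\omega<\infty$ for all $\beta$.

Fix $0<\theta<\pi$ and let $\Lambda=\{re^{i\varphi}: r\ge0,\ \theta\le\varphi\le2\pi-\theta\}$.

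\begin{definition}[cf.\ \cite{DSS}]
A matrix $A(x,D)=(a_{ij}(x,D))_{1\le i,j\le q}$ is a Douglis-Nirenberg system if $a_{ij}\in L_\infty S^{l_i+m_j}$, where the numbers $r_i=l_i+m_i$ satisfy $r_1\ge\dots\ge r_q\ge0$. It is $\Lambda$-elliptic if there is a $c>0$ such that
\begin{equation}\label{ell}
 |\det(A(x,\xi)-\lambda)|\ge c\prod_{i=1}^q(\spk{\xi}^{r_i}+|\lambda|)
\end{equation}
for all $x\in\rz^n$, $\lambda\in\Lambda$, and all $\xi$ outside a fixed ball.
\end{definition}

Let $s\in\rz$, $1<p<\infty$, let $v$ be a Muckenhoupt $A_p$-weight, and put $H^\sigma_p(v)=\spk{D}^{-\sigma}L_p(v)$. We study
$$\calA=A(x,D)+K:\ \calD\subset\calH\to\calH,\qquad
\calD=\bigoplus_j H_p^{s+m_j}(v),\quad \calH=\bigoplus_i H_p^{s-l_i}(v),$$
where $K_{ij}:H_p^{s+m_j-\eps}(v)\to H_p^{s-l_i}(v)$ is bounded for some $\eps>0$. Pseudodifferential operators are defined on $\calS(\rz^n)$ and extended by continuity. We call the $i$-th row \emph{critical} if $s=l_i$. There are two regularity conditions for a row:
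\begin{itemize}
\item[(D)] $a_{ij}\in\calC^{\omega_i}S^{l_i+m_j}_\delta$ for all $j$, with a modulus $\omega_i$ satisfying \eqref{dini};
\item[(V$_\omega$)] the row is critical, and $a_{ij}\in\calV^\omega S^{l_i+m_j}+\calC^\gamma S^{l_i+m_j}_\delta$ for all $j$ and some $\gamma>0$.
\end{itemize}
In a critical row, lower order terms from $L_\infty S^{l_i+m_j-2\eps}$ can be included in $K$, by \eqref{point} and Lemma \ref{extra} below. So for classical symbols (V$_\omega$) concerns only the principal part.

\subsection{Dyadic decomposition}

We shall work in weighted Hilbert spaces and return to $L_p(v)$ by Rubio de Francia's extrapolation argument \cite{GCRF}, in the following form. Here $\mathscr M$ is the Hardy-Littlewood maximal operator.

\begin{lemma}\label{extra}
There is a $W=W(n,p,v)$ with the following property. If $f\in L_p(v)$ and $\|g\|_{L_2(w)}\le\|f\|_{L_2(w)}$ for all weights with $[w]_{A_2}\le W$, then $\|g\|_{L_p(v)}\le4\|f\|_{L_p(v)}$.
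\end{lemma}
\begin{proof}
Let $f\ne0$ and let $h$ be a unit vector of $L_{p'}(v^{1-p'})$. Let $C$ bound the norm of $\mathscr M$ in both spaces. Put $F=\sum_{k\ge0}(2C)^{-k}\mathscr M^k|f|$ and define $H$ in the same way from $h$. Then $\mathscr MF\le2CF$ and $\mathscr MH\le2CH$, so $w=H/F$ has $[w]_{A_2}\le4C^2=:W$. Hence $\int|gh|\le\|f\|_{L_2(w)}\|h\|_{L_2(1/w)}\le\int FH\le4\|f\|_{L_p(v)}$.
\end{proof}

Until the end of Section \ref{sec:ell}, $w$ is any weight with $[w]_{A_2}\le W$. \emph{All constants and limits are uniform in $w$.} Put
$$\Gamma_k^d=\{\xi:2^{k-d}\le\spk{\xi}\le2^{k+d}\},\qquad\psi_k(x)=2^{kn}(1+2^k|x|)^{-n-2}.$$
Let $Q_0$ be the projection onto the span of Meyer's scaling functions of unit scale, and let $Q_k$, $k\ge1$, be the projections onto the successive generations of Meyer wavelets \cite{Me}. For a fixed $d\in\nz$, the wavelets belonging to $Q_k$ have spectrum in $\Gamma^d_k$. The kernel of $Q_0+\dots+Q_k$ is $O(\psi_k(x-y))$, and the sums $\sum\pm Q_k$ are Calder\'on-Zygmund operators with uniform constants. Therefore $(\sum_k\|Q_kf\|^2_{L_2(w)})^{1/2}$ is an equivalent norm on $L_2(w)$. We use this norm, in which the $Q_k$ are orthogonal projections, and write $Q_{\ge m}=\sum_{k\ge m}Q_k$.

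We call $G$ a \emph{band operator} of width $d'$ if $Q_jGQ_k=0$ for $|j-k|>d'$. In that case $\|G\|\le(2d'+1)\sup_k\|GQ_k\|$. All widths below depend only on $n$.

A finite set $\Omega\subset\nz_0^2$ is \emph{admissible} if its horizontal and vertical sections are intervals of integers. For any operator $R$ let
$$R_\Omega=\sum_{(j,k)\in\Omega}Q_jRQ_k,\qquad
[R]_m=\sup\{\|R_\Omega\|:\Omega\subset[m,\infty)^2\text{ admissible}\}.$$
If $G,G'$ are band operators of width $d'$, then
\begin{equation}\label{rules}
\begin{gathered}
{}[R]_m^2\le\sum_{k\ge m}\|Q_{\ge m}RQ_k\|^2,\qquad [G]_m\lesssim\sup_{k\ge m}\|GQ_k\|,\\
{}[GRG']_m\lesssim\|G\|\,\|G'\|\,[R]_{m-d'}.
\end{gathered}
\end{equation}
The first two estimates are immediate. For the third, split $G$ into its diagonals $G_\nu=\sum_kQ_{k+\nu}GQ_k$, and likewise $G'$. Then $(G_\nu RG'_{\nu'})_\Omega=G_\nu R_{\Omega'}G'_{\nu'}$ with $\Omega'=(\Omega+(-\nu,\nu'))\cap\nz_0^2$.

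\subsection{Symbol smoothing}

For $a\in L_\infty S^\mu$ define
\begin{gather*}
\Op(a)=\sum_{k\ge0}(J_{k-3}a)(x,D)\Delta_k,\qquad
|a(x)|_k=\max_{|\beta|\le n+2}\ \sup_{\xi\in\Gamma_k^{d+2}}2^{k|\beta|}|\partial^\beta_\xi a(x,\xi)|,\\
\osc_k(a)=\sup_{B=B(z,2^{-k})}|B|^{-2}\int_B\int_B|a(x)-a(y)|_k\,dx\,dy .
\end{gather*}
If $c$ depends only on $\xi$, then $\Op(c)=c(D)$ and $\Op(ac)=\Op(a)c(D)$. If $f$ has spectrum in $\Gamma_k^{d+1}$, integration by parts in the kernel gives
\begin{equation}\label{point}
|a(y,D)f|\lesssim|a(y)|_k\,(\psi_k*|f|),\qquad
|\Op(a)f|\lesssim(\psi_k*|a|_k)\,(\psi_k*|f|).
\end{equation}
Moreover, $\Op(a)Q_kf$ has spectrum in $\Gamma_k^{d+1}$. Thus $\Op(a)$ is a band operator with $\|\Op(a)Q_k\|\lesssim\sup_x|a(x)|_k\lesssim 2^{k\mu}$.

\begin{lemma}\label{comp}
For (matrix-valued) $a\in L_\infty S^\mu$ and $b\in L_\infty S^0$,
$$\|(\Op(a)\Op(b)-\Op(ab))Q_k\|\lesssim\sup_x|a(x)|_k\,\osc_k(b).$$
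\end{lemma}
\begin{proof}
Assume $\sup_x|a(x)|_k=1$ and $f=Q_kf$. The operator in question does not change if $b$ is replaced by $b_z=b-b(z,\cdot)$. By \eqref{point}, its value on $f$ at the point $x$ is therefore bounded by $C(\psi_k*g_z+g_z)(x)$, where $g_z=(\psi_k*|b_z|_k)(\psi_k*|f|)$. Now average over $z\in B(x,2^{-k})$. Comparing means along chains of overlapping balls of radius $2^{-k}$, we find that the average of $(\psi_k*|b_z|_k)(y)$ is at most $C\osc_k(b)(1+2^k|x-y|)$. The resulting bound is $C\osc_k(b)\,\mathscr M\mathscr Mf(x)$.
\end{proof}

\begin{lemma}\label{rem}
Let $a\in L_\infty S^0$, $\sigma\in\rz$, $\tau=\max(\sigma,-\sigma/(1-\delta))$, and
$$R=\spk{D}^\sigma a(x,D)\spk{D}^{-\sigma}-\Op(a).$$
\begin{itemize}
\item[a)] Let $a\in\calC^\omega S^0_\delta$ with $\int_0^1\omega(t)^2t^{-2\tau-1}dt<\infty$. Then $\osc_k(a)$ and $\|RQ_k\|$ are square summable. If in addition $\sigma\neq0$ or $\omega(t)=t^\gamma$, then $\osc_m(a)+[R]_m$ decays exponentially.
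\item[b)] If $a\in\calV^\omega S^0$ and $\sigma=0$, then
$$\osc_m(a)+[R]_m+\|RQ_{\ge m}\|\lesssim\omega(C2^{-m/2})+2^{-m/2}.$$
\end{itemize}
\end{lemma}
\begin{proof}
a) Writing $a=J_ja+(1-J_j)a$ with $j=\lceil(1+\delta)k/2\rceil$ gives
$$\osc_k(a)\lesssim2^{-(1-\delta)k/2}+\omega(C2^{-(1-\delta)k/2}).$$
This is square summable. Since monotonicity implies $\omega(t)\lesssim t^\tau$ near $0$, it decays exponentially in the stated cases.

By Lemma \ref{comp}, $G=\spk{D}^\sigma\Op(a)\spk{D}^{-\sigma}-\Op(a)$ is a band operator with $\|GQ_k\|\lesssim\max_{|l-k|\le C}\osc_l(a)$. It remains to treat $R'=\spk{D}^\sigma a^\flat\spk{D}^{-\sigma}$, where
$$a^\flat=a(x,D)-\Op(a)=\sum_l((1-J_{l-3})a)(x,D)\Delta_l .$$
For $j\ge k+2d+4$ we have $Q_{\ge j}a^\flat Q_k=Q_{\ge j}((1-J_{j-d-3})a)(x,D)Q_k$. Hence \eqref{point} gives, for all $j$ and $k$,
$$\|Q_{\ge j}a^\flat Q_k\|\lesssim\omega(C2^{\delta k-\max(j,k)}).$$
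If $\sigma\le0$, it follows that
$$\|Q_{\ge m}R'Q_k\|\lesssim2^{\sigma m}\cdot2^{-\sigma k}\omega(C2^{-(1-\delta)k}),$$
and the second factor is square summable in $k$. If $\sigma>0$, then
$$\|R'Q_k\|^2\lesssim\sum_{j\ge k}4^{\sigma(j-k)}\omega(C2^{\delta k-j})^2\lesssim4^{-\sigma(1-\delta)k}.$$
In view of \eqref{rules}, this proves a).

b) The bound for $\osc_m(a)$ is clear. By \eqref{rules} and summation over $\nu$, we may assume $a=b(x)$ with $\|b\|_\omega\le1$. Put $\eta=\omega(2^{1-m/2})+2^{-m/2}$. It suffices to show $\|R_\Omega\|\lesssim\eta$ for admissible $\Omega\subset\{\max(j,k)\ge m\}$.

Write $b=g+h$, where $h(x)$ is the mean of $b$ over $B(x,2^{-m/2})$. Then $\|g\|_{BMO}\lesssim\eta$ and $\|\nabla h\|_\infty\lesssim2^{m/2}$. Let $\Psi_j=J_{j+d'}-J_{j-d''}$ with bounded $d',d''$. We have $\|\Psi_jh\|_\infty\lesssim2^{m/2-j}$ and $\|\Psi_jg\|_\infty\lesssim\eta$. For every cube $I$ of side length $2^{-l}$ we also have the weighted Carleson estimate
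$$\sum_{j\ge l}\int_I|\Psi_jg|^2w\lesssim\eta^2\,w(I).$$
Indeed, for the part $(g-g_I)1_{3I}$ this follows from the weighted Littlewood-Paley and John-Nirenberg inequalities. The remaining part contributes $O(2^{l-j}\eta)$ to $\Psi_jg$ on $I$. Carleson's embedding lemma now yields, for arbitrary functions $f_j$,
\begin{equation}\label{carl}
\sum_{j\ge m}\int|\Psi_jb|^2|f_j|^2w\lesssim\eta^2\int\sup_j\sup_{|y-x|\le\sqrt n\,2^{-j}}|f_j(y)|^2\,w(x)\,dx.
\end{equation}

Put $d_0=2d+4$ and split $\Omega$ into three admissible parts.

If $j\ge k+d_0$, then $Q_jRQ_k=Q_jbQ_k=Q_j(\Psi_jb)Q_k$ with $\Psi_j=J_{j+d+1}-J_{j-d-3}$. So this part of $R_\Omega f$ equals $\sum_{j\ge m}Q_j(\Psi_jb\cdot f_j)$, where $f_j$ is the sum of the $Q_kf$ over an interval of indices $k<j$. The supremum in \eqref{carl} is then at most $C\,\mathscr Mf(x)^2$, which gives the required bound.

The part $k\ge j+d_0$ is the adjoint, for the unweighted pairing, of an operator of the same form in $L_2(1/w)$, with $\bar b$ in place of $b$.

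If $|j-k|<d_0$, then $Q_jRQ_k$ is a sum of boundedly many operators $Q_j((J_{k+C}-J_{l-3})b)\Delta_lQ_k$ with $|l-k|\le C$. Each has norm $O(\eta)$, and this part is a band operator.
\end{proof}

\section{$\Lambda$-elliptic Douglis-Nirenberg systems}\label{sec:ell}

In this section and the next, $A(x,D)$ is $\Lambda$-elliptic, and each of its rows satisfies (D) or (V$_\omega$) for some modulus $\omega$. Put
$$L=\diag(\spk{D}^{s-l_i}),\qquad M=\diag(\spk{D}^{r_i}),\qquad \ba=\big(a_{ij}(x,\xi)\spk{\xi}^{-l_i-m_j}\big)_{i,j}.$$
We use the same letter for a Fourier multiplier and its symbol. In $X=L_2(w)^q$ we consider
$$B=LA(x,D)L^{-1}=(\Op(\ba)+R)M,\qquad\calD(B)=\calD(M).$$
Here $R_{ij}$ is the remainder of Lemma \ref{rem} for $\ba_{ij}$ and $\sigma=s-l_i$. In particular, $R$ is bounded, and $\|RQ_{\ge m}\|$ and $\osc_m(\ba)$ tend to $0$.

\subsection{Construction of the parametrix}

For $0\ne\lambda\in\Lambda$ put $N_\lambda=M(M+|\lambda|)^{-1}$ and $\ba_\lambda=\ba N_\lambda-\frac{\lambda}{|\lambda|}(1-N_\lambda)$. Then
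\begin{equation}\label{Tl}
T_\lambda:=(B-\lambda)(M+|\lambda|)^{-1}=\Op(\ba_\lambda)+RN_\lambda .
\end{equation}
Let $\ba_\lambda[\kappa]$ be the upper left $(\kappa\times\kappa)$-block of $\ba_\lambda$. The next lemma is a variant of the characterization of $\Lambda$-ellipticity by principal minors in \cite[Theorem 3.3]{DSS}.

\begin{lemma}\label{minors}
Let $\kappa=q$ or $r_\kappa>r_{\kappa+1}$. Then $|\det\ba_\lambda[\kappa](x,\xi)|\ge c>0$ for all $x,\xi$ and all sufficiently large $\lambda\in\Lambda$.
\end{lemma}
\begin{proof}
For bounded $\xi$ we have $\ba_\lambda+\lambda/|\lambda|\to0$ uniformly as $|\lambda|\to\infty$. So let $|\xi|$ be large. For $\kappa=q$ the claim is \eqref{ell}. Otherwise choose $r_{\kappa+1}<r<r_\kappa$, and let $\lambda'$ be the point on the ray through $\lambda$ with $|\lambda'|=\max(|\lambda|,\spk{\xi}^r)$. The first $\kappa$ columns of $\ba_{\lambda'}$ differ from those of $\ba_\lambda$ by $O(\spk{\xi}^{r-r_\kappa})$. Its other columns differ from those of $-(\lambda/|\lambda|)I$ by $O(\spk{\xi}^{r_{\kappa+1}-r})$. Hence $|\det\ba_\lambda[\kappa]|-|\det\ba_{\lambda'}|\to0$ uniformly as $|\xi|\to\infty$.
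\end{proof}

We have $|N_\lambda|_k\lesssim\nu_k(\lambda):=\min(1,2^{r_1k}/|\lambda|)$. Let $b$ be a fixed polynomial in the entries of $\ba_\lambda$ and the reciprocals of the minors in Lemma \ref{minors}. The product rule and the identity $y^{-1}-z^{-1}=y^{-1}(z-y)z^{-1}$ give, for large $\lambda$,
\begin{equation}\label{rational}
|b(x)|_k\lesssim1,\qquad\osc_k(b)\lesssim\nu_k(\lambda)\osc_k(\ba).
\end{equation}

\begin{proposition}\label{param}
Let $G_\lambda=\Op(\ba_\lambda^{-1})$. As $|\lambda|\to\infty$ in $\Lambda$, the operators $T_\lambda$ and $G_\lambda$ remain bounded, while $RN_\lambda$, $G_\lambda T_\lambda-1$, and $T_\lambda G_\lambda-1$ tend to $0$ in norm.
\end{proposition}
\begin{proof}
For every $m$ we have $\|RN_\lambda\|\lesssim\|RQ_{\ge m}\|+\nu_m(\lambda)$, so $RN_\lambda\to0$. Similarly $\sup_k\nu_k(\lambda)\osc_k(\ba)\to0$. Now use \eqref{Tl}, \eqref{rational}, and Lemma \ref{comp}.
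\end{proof}

\subsection{Factorization along a chain of projections}

In this subsection $X$ may be any Hilbert space with mutually orthogonal projections $P_\ell$, $\ell\in\nz_0$, whose sum is $1$. We call $\ell$ the \emph{level} and write $P_I=\sum_{\ell\in I}P_\ell$. An operator $G$ is \emph{lowering} if $P_jGP_k=0$ for $j>k$, and \emph{raising} if $P_jGP_k=0$ for $j<k$. The triangular parts of $G$ are
$$G_\downarrow=\sum_\ell P_{<\ell}GP_\ell,\qquad G_\uparrow=\sum_\ell P_{\ge\ell}GP_\ell.$$
We say that $T$ \emph{factorizes with bound $C$} if $T=VU$, where $V^{\pm1}$ are lowering, $U^{\pm1}$ are raising, and these four operators have norm at most $C$.

The basic step is block elimination. Let $T=1+S$ with $\|S\|\le\eps\le\frac12$, and split $X=X_1\oplus X_2$ into lower and higher levels. Then
\begin{equation}\label{schur}
T=\begin{pmatrix}1&T_{12}T_{22}^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}Z&0\\0&T_{22}\end{pmatrix}
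\begin{pmatrix}1&0\\T_{22}^{-1}T_{21}&1\end{pmatrix},\qquad Z=T_{11}-T_{12}T_{22}^{-1}T_{21}.
\end{equation}
The left factor is lowering and the right factor is raising. Both, and their inverses, differ from $1$ by at most $2\eps$. Furthermore,
\begin{equation}\label{Z}
\|Z-1\|\le\eps,\qquad\|Z-1-S_{11}\|\le2\eps^2.
\end{equation}
The second estimate is clear. For the first, let $x\in X_1$ and $y=-T_{22}^{-1}T_{21}x$. Then $S(x,y)=((Z-1)x,-y)$, so $\|(Z-1)x\|^2+\|y\|^2\le\eps^2(\|x\|^2+\|y\|^2)$.

\begin{lemma}\label{finite}
If there are at most $2^m$ levels and $\|S\|\le\eps\le\frac12$, then $1+S$ factorizes with bound $2(1+2\eps)^m$.
\end{lemma}
\begin{proof}
For $m=0$ take $V=1+S$ and $U=1$. Otherwise split the levels into two halves. By \eqref{Z}, the induction hypothesis applies to $Z$ and $T_{22}$ with the same $\eps$.
\end{proof}

\begin{proposition}\label{fact}
The operator $1+S$ factorizes in each of the following cases, with a bound that is absolute in a) and depends only on $C_0$ in b).
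\begin{itemize}
\item[a)] $\sum_\ell\|SP_\ell\|^2\le1/64$.
\item[b)] $\|S\|\le\frac12$, and for all $\ell\ge2$ and all finite intervals $I\subset[\ell,\infty)$,
$$\|(P_ISP_I)_\downarrow\|+\|(P_ISP_I)_\uparrow\|\le C_0(\log_2\ell)^{-1/2}.$$
\end{itemize}
\end{proposition}
\begin{proof}
a) The norm $\|Y\|_*=(\sum_\ell\|YP_\ell\|^2)^{1/2}$ is complete and submultiplicative. It dominates $\|Y\|$, $\|Y_\downarrow\|_*$, and $\|Y_\uparrow\|_*$. Hence $Y\mapsto S-Y_\downarrow Y_\uparrow$ is a strict contraction of the ball $\|Y\|_*\le\frac14$. Its fixed point satisfies $1+S=(1+Y_\downarrow)(1+Y_\uparrow)$.

b) {\bf Step 1: Reduction to blocks.} Put $\ell_0=0$ and $\eps_0=\frac12$. For $\mu\ge1$ put
$$\ell_\mu=2^{2^\mu},\qquad\eps_\mu=\min(\tfrac12,C_02^{-\mu/2}).$$
Let $I_\mu=[\ell_\mu,\ell_{\mu+1})$, and let $T^{(\mu)}$ be the compression of $1+S$ to the levels $\ge\ell_\mu$. The hypothesis gives $\|T^{(\mu)}-1\|\le\eps_\mu$. Splitting at $\ell_{\mu+1}$, formula \eqref{schur} reads $T^{(\mu)}=V_\mu(Z_\mu\oplus T^{(\mu+1)})U_\mu$. Extend $V_\mu$ and $U_\mu$ to $X$ by the identity. Since $\sum\eps_\mu<\infty$, the products $V_0V_1\cdots$ and $\cdots U_1U_0$ converge in norm, as do their inverses, and
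$$1+S=(V_0V_1\cdots)\Big(\bigoplus_\mu Z_\mu\Big)(\cdots U_1U_0).$$
It remains to factorize the $Z_\mu$ with a uniform bound.

{\bf Step 2: The blocks.} There are finitely many $\mu$ with $\eps_\mu>\frac1{10}$, and for these we use Lemma \ref{finite}. For any other $\mu$ put $Y=P_{I_\mu}SP_{I_\mu}$, so that $\|Y_\downarrow\|,\|Y_\uparrow\|\le\eps_\mu$. Then $Z_\mu=(1+Y_\downarrow)(1+Y')(1+Y_\uparrow)$ with
$$Y'=(1+Y_\downarrow)^{-1}\big(Z_\mu-1-Y-Y_\downarrow Y_\uparrow\big)(1+Y_\uparrow)^{-1}.$$
By \eqref{Z}, $\|Y'\|\le4\eps_\mu^2$. The block has at most $2^{2^{\mu+1}}$ levels. So Lemma \ref{finite} factorizes $1+Y'$ with bound
$$2(1+8\eps_\mu^2)^{2^{\mu+1}}\le2\exp(16C_0^2).$$
This is independent of $\mu$.
\end{proof}

\subsection{Factorization of the system}

We return to $X=L_2(w)^q$. To the range of $Q_k$ in the $i$-th component we assign the level $\lfloor r_ik\rfloor$. This defines the projections $P_\ell$, and
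$$\|x\|_\pm^2:=\sum_\ell4^{\pm\ell}\|P_\ell x\|^2\simeq\sum_{i,k}4^{\pm r_ik}\|Q_kx_i\|^2\simeq\|M^{\pm1}x\|^2.$$
Let $\frA_\pm$ be the Banach algebra of bounded operators on $X$ that are also bounded for $\|\cdot\|_\pm$. By Young's inequality, lowering operators belong to $\frA_+$ and raising operators to $\frA_-$. A band operator $G=(G_{ij})$ belongs to $\frA_+$ if it is block lower triangular, meaning that $G_{ij}=0$ for $r_i>r_j$. It belongs to $\frA_-$ if it is block upper triangular. In all four cases the norm in $\frA_\pm$ is at most a constant times the operator norm.

\begin{theorem}\label{factsys}
Assume that all rows satisfy {\rm(D)}, or that all critical rows satisfy {\rm(V$_{\omega_*}$)}. For large $\alpha>0$ we have $B+\alpha=V\,U\,(M+\alpha)$, with $V^{\pm1}$ uniformly bounded in $\frA_+$ and $U^{\pm1}$ uniformly bounded in $\frA_-$.
\end{theorem}
\begin{proof}
By Lemma \ref{minors}, block Gaussian elimination gives $\ba_{-\alpha}=\mathbf l\,\mathbf u$, with $\mathbf l$ block lower and $\mathbf u$ block upper triangular. The entries of $\mathbf l^{\pm1}$ and $\mathbf u^{\pm1}$ satisfy \eqref{rational}. Put $E=\Op(\mathbf l^{-1})$ and $F=\Op(\mathbf u^{-1})$.

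The operators $E\Op(\mathbf l)-1$ and $\Op(\mathbf l)E-1$ are block lower triangular band operators. By Lemma \ref{comp} they tend to $0$ as $\alpha\to\infty$. Hence $E$ is invertible in $\frA_+$ for large $\alpha$, with uniform bounds. Likewise $F$ is invertible in $\frA_-$. Two more applications of Lemma \ref{comp} give
$$ET_{-\alpha}F=1+S,\qquad S=S_0+ERN_{-\alpha}F,$$
where $S_0$ is a band operator with $\|S_0Q_k\|\lesssim\nu_k(-\alpha)\osc_k(\ba)$. In particular $\|S\|\to0$. By \eqref{Tl}, it suffices to factorize $1+S$.

Suppose that all rows satisfy (D). We have
$$\|SQ_k\|\lesssim\nu_k(-\alpha)\Big(\osc_k(\ba)+\sum_{|l-k|\le C}\|RQ_l\|\Big).$$
Lemma \ref{rem}\,a) and dominated convergence give $\sum_\ell\|SP_\ell\|^2\le q\sum_k\|SQ_k\|^2\to0$. So Proposition \ref{fact}\,a) applies.

Suppose that all critical rows satisfy (V$_{\omega_*}$). Lemma \ref{rem} and \eqref{rules} give $[S]_m\lesssim(\log(m+2))^{-1/2}$. Let $I\subset[\ell,\infty)$ be a finite interval, $\ell\ge2$. The $(i,i')$-entry of $(P_ISP_I)_\uparrow$ is $(S_{ii'})_\Omega$ with
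$$\Omega=\{(j,k):\lfloor r_ij\rfloor\in I,\ \lfloor r_{i'}k\rfloor\in I,\ \lfloor r_ij\rfloor\ge\lfloor r_{i'}k\rfloor\}.$$
This set is admissible and lies in $[\ell/(1+r_1),\infty)^2$. The same is true for the lowering part. So Proposition \ref{fact}\,b) applies.
\end{proof}

\section{Bounded $H_\infty$-calculus for perturbed Douglis-Nirenberg systems}\label{sec:calc}

\subsection{Resolvent estimate}

In this subsection the modulus in (V$_\omega$) is arbitrary.

\begin{theorem}\label{res}
The operator $\calA:\calD\to\calH$ is bounded. There are $\alpha_0,\eps'>0$ such that $\calA+\alpha-\lambda$ is invertible for $\alpha\ge\alpha_0$ and $\lambda\in\Lambda$, with
\begin{gather}
\|(\calA+\alpha-\lambda)^{-1}\|_{\mathcal L(\calH)}\le C\spk{\lambda}^{-1},\notag\\
\|(\calA+\alpha-\lambda)^{-1}-(A(x,D)+\alpha-\lambda)^{-1}\|_{\mathcal L(\calH)}\le C\spk{\lambda}^{-1-\eps'}.\label{diff}
\end{gather}
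The set $\{\lambda(A(x,D)+\alpha-\lambda)^{-1}:\lambda\in\Lambda\}$ is $\mathcal R$-bounded.
\end{theorem}
\begin{proof}
Conjugation with $L$ transfers the problem to $L_p(v)^q$. By Lemma \ref{extra}, the boundedness of $BM^{-1}$ and Proposition \ref{param} hold in this space as well. Thus, for large $\lambda\in\Lambda$,
$$(B-\lambda)^{-1}=(M+|\lambda|)^{-1}\sum_{k\ge0}(1-G_\lambda T_\lambda)^kG_\lambda=O(|\lambda|^{-1}),$$
both in $L_p(v)^q$ and in all $L_2(w)^q$ with $[w]_{A_2}\le W$. The formula shows that these resolvents agree on the intersection of the spaces, in which $\calS$ is dense. Lemma \ref{extra}, applied to square functions, gives the $\mathcal R$-boundedness.

With $\eps'=\min(1,\eps/(1+r_1))$, the symbols $|\lambda|^{\eps'}\spk{\xi}^{r_j-\eps}(\spk{\xi}^{r_j}+|\lambda|)^{-1}$ are bounded in $S^0$. Hence $LKL^{-1}(B-\lambda)^{-1}=O(|\lambda|^{-\eps'})$, and a Neumann series takes care of $K$. Finally, $\lambda-\alpha\in\Lambda$ and $|\lambda-\alpha|\simeq|\lambda|+\alpha$ for $\lambda\in\Lambda$.
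\end{proof}

If $\theta<\pi/2$, it follows from \cite{We} that $A(x,D)+\alpha$ has maximal regularity.

\subsection{The calculus}

Let $\mathcal B$ be densely defined, with $\spk{\lambda}(\lambda-\mathcal B)^{-1}$ bounded on $\Lambda$. If $f$ is bounded and holomorphic on $\cz\setminus\Lambda$ and decays like a power at infinity, put
$$f(\mathcal B)=\frac1{2\pi i}\int_{\partial\Lambda}f(\lambda)(\lambda-\mathcal B)^{-1}d\lambda.$$
The operator $\mathcal B$ has a \emph{bounded $H_\infty$-calculus} for $\cz\setminus\Lambda$ if $\|f(\mathcal B)\|\le C\|f\|_\infty$ for all such $f$. In a Hilbert space, McIntosh's theorem \cite{Mc} gives this conclusion if, with $\varphi(z)=z(1+z)^{-2}$,
\begin{equation}\label{quad}
\int_0^\infty\big(\|\varphi(t\mathcal B)x\|^2+\|\varphi(t\mathcal B)^*x\|^2\big)\frac{dt}t\le C'\|x\|^2 .
\end{equation}
The constant $C$ then depends only on $C'$, $\theta$, and the resolvent bound.

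\begin{theorem}\label{main}
Let $A(x,D)$ be a $\Lambda$-elliptic Douglis-Nirenberg system, $s\in\rz$, $1<p<\infty$, and $v\in A_p$. Assume one of the following:
\begin{itemize}
\item[a)] all rows satisfy {\rm(D)};
\item[b)] the rows with $l_i\ne s$ satisfy {\rm(D)}, and those with $l_i=s$ satisfy {\rm(V$_{\omega_*}$)}.
\end{itemize}
Then there is an $\alpha_0$ such that $\calA+\alpha$ has a bounded $H_\infty$-calculus for $\cz\setminus\Lambda$ in $\calH$ whenever $\alpha\ge\alpha_0$.
\end{theorem}
\begin{proof}
Fix a large $\alpha$ and work first in $X=L_2(w)^q$. By Theorem \ref{factsys},
$$\mathcal B:=V^{-1}(B+\alpha)V=U(M+\alpha)V$$
has domain $\calD(M)$ and satisfies $\|\mathcal Bx\|\simeq\|x\|_+$ and $\|\mathcal Bx\|_-\simeq\|x\|$. Consequently
$$\|\mathcal B^{\pm1}P_\ell\|+\|P_\ell\mathcal B^{\pm1}\|\lesssim2^{\pm\ell}.$$
The operators $(1+t\mathcal B)^{-2}$ and $(t\mathcal B)^2(1+t\mathcal B)^{-2}$ are uniformly bounded. Therefore
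$$\|\varphi(t\mathcal B)P_\ell\|+\|P_\ell\,\varphi(t\mathcal B)\|\lesssim\min\big(t2^\ell,(t2^\ell)^{-1}\big),$$
and Schur's test gives \eqref{quad}. Thus $\|f(B+\alpha)\|\le C\|f\|_\infty$ in $L_2(w)^q$, uniformly for $[w]_{A_2}\le W$. Since the resolvents are consistent, Lemma \ref{extra} gives the same estimate in $L_p(v)^q$. This proves the theorem for $K=0$. The general case follows because the right-hand side of \eqref{diff} is integrable over $\partial\Lambda$.
\end{proof}

The hypothesis of \cite[Theorem 5.4]{DSS} implies a) with $\omega_i(t)=t^{t_i}$, $t_i>\tau_i$.

\section{Optimality of the regularity assumptions}\label{sec:opt}

In this section $v=1$ and $K=0$, and $\spk{\cdot,\cdot}$ is the inner product of $L_2$.

\subsection{General symbols}

The following examples are of a classical kind, cf.\ \cite{Ch}, \cite{CoMe}.

\begin{proposition}
Let $1<p<\infty$, $\sigma\in\rz$, and $\tau=\max(\sigma,-\sigma/(1-\delta))$. If $\int_0^1\omega(t)^2t^{-2\tau-1}dt=\infty$, there is an $a\in\calC^\omega S^0_\delta$ such that $a(x,D)$ is unbounded in $H^\sigma_p$.
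\end{proposition}
\begin{proof}
Let $0\ne g\in\calS$ have spectrum in $\{|\xi|\le\frac1{10}\}$. By Littlewood-Paley theory, the norm of $f=\sum_{k\ge0}c_ke^{i2^kx_1}g$ in $H^\sigma_p$ is comparable to $\|(2^{\sigma k}c_k)\|_{\ell_2}$.

If $\sigma>0$, let $c_k=\omega(2^{-k})-\omega(2^{-k-1})$ and $a(x)=\sum_kc_ke^{i2^kx_1}$. Then $|(1-J_j)a|\le\omega(2^{-j})$. If $(2^{\sigma k}c_k)$ were in $\ell_2$, then so would be $(2^{\sigma k}\omega(2^{-k}))$, by Young's inequality. Hence $ag\notin H^\sigma_p$.

If $\sigma\le0$, let $\omega_k=\omega(2^{-(1-\delta)k})$ and $a=\sum_k\omega_ke^{-i2^kx_1}\chi(10(2^{-k}\xi-e_1))$. The terms have disjoint supports in $\xi$, and $1-J_j$ annihilates the $k$-th term if $j\ge k$. So $a\in\calC^\omega S^0_\delta$. We have $a(x,D)f=(\sum\omega_kc_k)g$, while $(2^{-\sigma k}\omega_k)\notin\ell_2$.
\end{proof}

For small $\eps>0$, the symbol $(1+\eps a)\spk{\xi}^{r}$ is then $\Lambda$-elliptic but does not define a bounded operator $H^{\sigma+r}_p\to H^\sigma_p$.

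\subsection{Classical symbols}

Fix $r_1>r_2>0$ and $\kappa\in\{1,2\}$, with $n\ge\kappa$. Put $L_i=\spk{D}^{r_i}$, $P=D_1^\kappa\spk{D}^{r_1-\kappa}$, and
$$A[b,c]=\begin{pmatrix}L_1&b(x)L_2\\ c(x)P&L_2\end{pmatrix}:\ H^{r_1}_p\oplus H^{r_2}_p\subset L_p\oplus L_p\longrightarrow L_p\oplus L_p .$$
Here $s=l_1=l_2=0$, and the system is $\Lambda$-elliptic if $\|b\|_\infty$ and $\|c\|_\infty$ are small. For $\kappa=2$, $r_1=4$, $r_2=2$ it is a differential system.

\begin{theorem}\label{counter}
Let $\omega$ be a concave modulus with
\begin{equation}\label{big}
\limsup_{t\to0}\ \omega(t)^2\,(\log\log1/t)^{1/\kappa}=\infty.
\end{equation}
There are compactly supported functions $b,c$, smooth away from $0$, with arbitrarily small supremum norm and with modulus of continuity at most $4\omega$, such that $A=A[b,c]$ has the following property. For every $1<p<\infty$ and all large $\alpha$, the operator $A+\alpha$ is $\mathcal R$-sectorial in $L_p\oplus L_p$, but its imaginary power $(A+\alpha)^i$ is unbounded.
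\end{theorem}

A bounded $H_\infty$-calculus passes to larger shifts and implies bounded imaginary powers. So no shift of $A$ has such a calculus, for any sector.

The proof needs two lemmas. Let $H$ be the Fourier multiplier with symbol $h(\xi)=(\xi_1/|\xi|)^\kappa$.

\begin{lemma}\label{boxes}
There is an integer $N_0\ge2$ with the following property. For $N=N_0^m$ with $m$ large, the unit cube has a partition into congruent boxes $E_1,\dots,E_N$ such that
$$\sum_j\Big|\sum_{k>j}\spk{H1_{E_k},1_{E_j}}\Big|\gtrsim(\log N)^{1/\kappa}.$$
\end{lemma}
\begin{proof}
For $\kappa=1$, the kernel of $H$ is a nonzero multiple of $x_1|x|^{-n-1}$. Take the slabs $E_k=\{k-1\le Nx_1<k\}$. All terms have the same argument. Their sum dominates a multiple of the integral of $(y_1-x_1)|x-y|^{-n-1}$ over all $x,y$ in the cube with $y_1-x_1>1/N$. This integral is at least $c\log N$.

For $\kappa=2$, the symbol $h$ is not constant. Hence the kernel, which is smooth and homogeneous away from $0$, does not vanish identically there. So we can divide the unit cube into $N_0$ equal cubes among which there are two distinct ones, $J'$ and $J''$, with $\gamma_0=|\spk{H1_{J'},1_{J''}}|>0$. Repeat this subdivision $m$ times.

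Given signs $\epsilon_1,\dots,\epsilon_m$, we order the children of each cube at the $l$-th step as follows. The copies of $J'$ and $J''$ come first, in an order decided by $\epsilon_l$, and the other children follow in a fixed order. The $N$ final cubes are ordered lexicographically. For a final cube $E$,
$$\sum_{E'>E}\spk{H1_{E'},1_E}=c_E+\frac12\sum_{l=1}^m\epsilon_l\,a_{l,E},$$
where $c_E$ and $a_{l,E}$ do not depend on the signs. If the $l$-th ancestor of $E$ is a copy of $J''$, then $|a_{l,E}|=|\spk{H1_J,1_E}|$, where $J$ is the sibling copy of $J'$. By scale invariance, $\sum_E|a_{l,E}|\ge\gamma_0$ for each $l$. By Khintchine's inequality, the mean over the signs of the sum in the lemma is at least
$$c\sum_E\Big(\sum_l|a_{l,E}|^2\Big)^{1/2}\ge c\,m^{-1/2}\sum_{l,E}|a_{l,E}|\ge c\,\gamma_0\,m^{1/2}.$$
Some choice of signs does at least as well as the mean.
\end{proof}

For $\eps>0$ let $f_\eps(\lambda)=\lambda^i(1+\eps\lambda)^{-1}$. These functions are uniformly bounded on $\cz\setminus\Lambda$.

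\begin{lemma}\label{scale}
Let $t>0$ be small and $\rho=t^{-r_2/r_1}$. There are functions $b,c,u,u'\in C_c^\infty((0,1/\rho)^n)$ bounded by $1$, with $|\nabla b|,|\nabla c|\le1/t$, and there are $\eps>0$ and $z\in\cz$ with $|z|=\omega(t)$, such that
$$\big|\spk{f_\eps(A[zb,zc])(0,u),(0,u')}\big|\gtrsim\rho^{-n}\,\omega(t)^2\,(\log\log1/t)^{1/\kappa}.$$
\end{lemma}
\begin{proof}
{\bf Step 1: Construction.} Let $N$ be the largest power of $N_0$ with $N^2\le\log\rho$. Then $\log N\simeq\log\log1/t$. Choose smooth $0\le\phi_k\le1$, supported in the interior of $E_k$, with $\|\phi_k^2-1_{E_k}\|_2\le N^{-2}$ and $|\partial^\beta\phi_k|\le C_\beta N^{4|\beta|}$. Replacing $1_{E_k}$ by $\phi_k^2$ changes the sum in Lemma \ref{boxes} by $O(1)$. So there are unimodular $\vartheta_j$ with
$$\Sigma:=\sum_j\vartheta_j\sum_{k>j}\spk{H\phi_k^2,\phi_j^2}\gtrsim(\log N)^{1/\kappa}.$$
Fix $1<\gamma<\gamma'<\gamma''<r_1/r_2$. Since $N\log N=o(\log\rho)$, we can choose
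$$\rho^{\gamma r_2}\le\mu_1<\mu_1'<\mu_2<\dots<\mu_N<\mu_N'\le\rho^{\gamma'r_2}$$
with consecutive ratios at least $N^3$, and with $\mu_k^i=1$ and $(\mu_k')^i=-1$. Choose $\xi_k,\xi_k'\in\rz^n$ with $\spk{\xi_k}^{r_2}=\mu_k$ and $\spk{\xi'_k}^{r_2}=\mu'_k$. Put
\begin{gather*}
u_k=\phi_k(\rho x)e^{i\xi_kx},\qquad u_k'=\phi_k(\rho x)e^{i\xi_k'x},\qquad F_k=\phi_k(\rho x)^2,\\
b=\sum\overline{u_k},\qquad c=\sum u_k',\qquad u=\sum u_k,\qquad u'=\sum\overline{\vartheta_k}\,u_k'.
\end{gather*}
The supports are disjoint for different $k$. Hence these functions have the required bounds, and $bu_k=\bar cu_k'=F_k$.

{\bf Step 2: The quadratic term.} Let $R_i=(\lambda-L_i)^{-1}$ with $\lambda\in\partial\Lambda$. For $|z|<z_0$, with $z_0$ independent of $t$ and $\lambda$, the resolvent $(\lambda-A[zb,zc])^{-1}$ is given in $L_2$ by a Neumann series in $z$. The coefficient of $z^2$ in its lower right entry is $R_2cPR_1bL_2R_2$. We compute
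$$I_{jk}(\lambda)=\spk{PR_1\,bL_2R_2u_k,\ \bar c\,R_2^*u_j'}.$$
In what follows $\eta=\rho^{-\gamma_1}$, with a sufficiently small fixed $\gamma_1>0$.

For $\xi=\xi_k+\rho\zeta$ and a large fixed $m_0$,
$$\big|(\spk{\xi}^{r_2}/\mu_k)^{\pm1}-1\big|\lesssim\rho^{1-\gamma}\spk{\zeta}^{m_0}.$$
For $\rho|\zeta|\le|\xi_k|/2$ this follows from the mean value theorem, and otherwise from $|\zeta|\gtrsim\rho^{\gamma-1}$. The same estimate holds for $\xi_k'$ and $\mu_k'$. Moreover, for $y,\mu>0$,
$$\Big|\frac{y}{\lambda-y}\cdot\frac{\lambda-\mu}{\mu}-1\Big|\lesssim\Big|\frac y\mu-1\Big|,\qquad
\Big|\frac{\lambda-\mu}{\lambda-y}-1\Big|\lesssim\Big|\frac\mu y-1\Big|.$$
Since $\|\phi_k\|_{H^{m_0}_2}\lesssim N^{4m_0}$, Plancherel's theorem gives
$$L_2R_2u_k=\frac{\mu_k}{\lambda-\mu_k}(u_k+e_k),\qquad R_2^*u_j'=\frac1{\bar\lambda-\mu_j'}(u'_j+e_j'),$$
with $\|e_k\|_2+\|e_j'\|_2\lesssim\eta\rho^{-n/2}$. The operators $PR_1$ are uniformly bounded, so
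$$I_{jk}=g_{jk}(\lambda)\big(\spk{PR_1F_k,F_j}+O(\eta\rho^{-n})\big),\qquad g_{jk}(\lambda)=\frac{\mu_k}{(\lambda-\mu_k)(\lambda-\mu_j')}.$$

The symbol of $PR_1+H$ is bounded and is $O(|\lambda|\spk{\xi}^{-r_1}+\spk{\xi}^{-1})$. Fix $\gamma_2$ with $\gamma''r_2/r_1<\gamma_2<1$. If $|\lambda|\le\rho^{\gamma''r_2}$, this symbol is $O(\eta)$ for $|\xi|\ge\rho^{\gamma_2}$. For the remaining $\xi$ we use $|\widehat F_k|\le\rho^{-n}$. Thus $\|(PR_1+H)F_k\|_2\lesssim\eta\rho^{-n/2}$ for such $\lambda$.

The integral of $|g_{jk}|$ over $\partial\Lambda$ is $O(\log\rho)$, and the part with $|\lambda|>\rho^{\gamma''r_2}$ is $O(\eta)$. By the residue theorem,
$$\frac1{2\pi i}\int_{\partial\Lambda}\lambda^ig_{jk}(\lambda)\,d\lambda=\frac{2\mu_k}{\mu_k-\mu_j'}=2\cdot1_{\{k>j\}}+O(N^{-3}).$$
Since $N^2\eta\log\rho\to0$, summation gives
\begin{equation}\label{second}
\frac1{2\pi i}\int_{\partial\Lambda}\lambda^i\sum_{j,k}\vartheta_jI_{jk}(\lambda)\,d\lambda=-2\rho^{-n}(\Sigma+O(1)).
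\end{equation}

{\bf Step 3: Choice of $\eps$ and $z$.} The function $z\mapsto\spk{f_\eps(A[zb,zc])(0,u),(0,u')}$ is holomorphic for $|z|<z_0$. By dominated convergence, its Taylor coefficient of $z^2$ tends to \eqref{second} as $\eps\to0$. Fix a small $\eps$ and apply Cauchy's inequality on the circle $|z|=\omega(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Choose disjoint closed balls $B_\nu\subset\rz^n\setminus\{0\}$ that shrink to $0$, and functions $\zeta_\nu\in C_c^\infty(B_\nu)$ with $0\le\zeta_\nu\le1$ that equal $1$ near the centres. By \eqref{big} we can apply Lemma \ref{scale} with a sufficiently small $t_\nu$, and translate the resulting functions into $\{\zeta_\nu=1\}$, so that $A_\nu=A[z_\nu b_\nu,z_\nu c_\nu]$ satisfies
\begin{equation}\label{large}
\big|\spk{f_{\eps_\nu}(A_\nu)(0,u_\nu),(0,u_\nu')}\big|\ge\nu\,\|\zeta_\nu\|_{C^\nu}\,\rho_\nu^{-n}.
\end{equation}
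We may also arrange that $z_\nu\to0$ and that $\sup|z_\nu|$ is as small as we wish. Put $b=\sum z_\nu b_\nu$ and $c=\sum z_\nu c_\nu$. By concavity,
$$|z_\nu b_\nu(x)-z_\nu b_\nu(y)|\le\omega(t_\nu)\min(2,|x-y|/t_\nu)\le2\omega(|x-y|),$$
and likewise for $c_\nu$. As the supports are disjoint, $b$ and $c$ have modulus of continuity at most $4\omega$. Theorem \ref{res} applies to $A=A[b,c]$ and gives the $\mathcal R$-sectoriality.

Fix $p$ and $\alpha\ge\alpha_0$. For large $\nu$ the Neumann series for the resolvent of $A_\nu$ converges in $L_p$ too, and $(M+|\lambda|)(\lambda-A_\nu)^{-1}$ is bounded uniformly in $\nu$ and $\lambda\in\Lambda$. Since $\zeta_\nu A_\nu=\zeta_\nu A$,
$$(\lambda-A-\alpha)^{-1}\zeta_\nu-\zeta_\nu(\lambda-A_\nu)^{-1}
=(\lambda-A-\alpha)^{-1}\big([A,\zeta_\nu]+\alpha\zeta_\nu\big)(\lambda-A_\nu)^{-1}.$$
The $j$-th column of $[A,\zeta_\nu]$ maps $H_p^{r_j-1}$ to $L_p$ with norm at most $C\|\zeta_\nu\|_{C^{\nu_0}}$, where $C$ and $\nu_0$ do not depend on $\nu$. So the right-hand side is $O(\|\zeta_\nu\|_{C^{\nu_0}}\spk{\lambda}^{-1-\eps'})$ for some $\eps'>0$. Integration gives
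$$\|f_{\eps_\nu}(A+\alpha)\zeta_\nu-\zeta_\nu f_{\eps_\nu}(A_\nu)\|\le C\|\zeta_\nu\|_{C^{\nu_0}}.$$
We have $\zeta_\nu u_\nu'=u_\nu'$ and $\|u_\nu\|_p\|u_\nu'\|_{p'}\le\rho_\nu^{-n}$. Hence \eqref{large} yields $\|f_{\eps_\nu}(A+\alpha)\|\ge\nu-C$ for large $\nu$. If $(A+\alpha)^i$ were bounded, the operators $f_\eps(A+\alpha)=(A+\alpha)^i(1+\eps(A+\alpha))^{-1}$ would be uniformly bounded. This is a contradiction.
\end{proof}

Theorems \ref{main} and \ref{counter}, the latter with $\kappa=1$, give the following characterization.

\begin{corollary}
Let $n\ge1$, $1<p<\infty$, and let $\omega$ be a concave modulus. The following are equivalent:
\begin{itemize}
\item[i)] every $\Lambda$-elliptic Douglis-Nirenberg system with $l_i=0$ and $a_{ij}\in\calV^\omega S^{m_j}$ has, after a shift, a bounded $H_\infty$-calculus in $L_p(\rz^n)^q$;
\item[ii)] every such system has bounded imaginary powers after all sufficiently large shifts;
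\item[iii)] $\omega(t)=O\big((\log\log1/t)^{-1/2}\big)$ as $t\to0$.
\end{itemize}
\end{corollary}

\section{Further remarks}

For the subclass of \emph{differential} systems in dimension $n\ge2$, our results locate the threshold on the scale $\omega(t)=(\log\log1/t)^{-\gamma}$ but do not fix the exponent. The calculus holds for $\gamma\ge\frac12$, and it can fail for $\gamma<\frac14$ by Theorem \ref{counter} with $\kappa=2$. We have not decided the range in between. The difference arises in Lemma \ref{boxes}, since a differential system leads to an even multiplier $h$. It parallels the gap between the Hilbert transform and UMD constants of the summation operators, see Lorist and van Neerven \cite{LvN}.

\begin{thebibliography}{99}
\bibitem{AgHu} A.~Agresti, A.~Hussein, Maximal $L^p$-regularity and $H^\infty$-calculus for block operator matrices and applications, J. Funct. Anal. 285 (2023), 110146.
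\bibitem{AHS} H.~Amann, M.~Hieber, G.~Simonett, Bounded $H_\infty$-calculus for elliptic operators, Differential Integral Equations 7 (1994), 613--653.
\bibitem{AMN} P.~Auscher, A.~McIntosh, A.~Nahmod, Holomorphic functional calculi of operators, quadratic estimates and interpolation, Indiana Univ. Math. J. 46 (1997), 375--403.
\bibitem{Bo} J.-M.~Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.
\bibitem{Ch} C.-H.~Ching, Pseudo-differential operators with nonregular symbols, J. Differential Equations 11 (1972), 436--447.
\bibitem{CoMe} R.~Coifman, Y.~Meyer, Au del\`a des op\'erateurs pseudo-diff\'erentiels, Ast\'erisque 57 (1978).
\bibitem{DeKa} R.~Denk, M.~Kaip, General Parabolic Mixed Order Systems in $L_p$ and Applications, Birkh\"auser, 2013.
\bibitem{DSS} R.~Denk, J.~Saal, J.~Seiler, Bounded $H_\infty$-calculus for pseudodifferential Douglis-Nirenberg systems of mild regularity, Math. Nachr. 282 (2009), 386--407; numbering as in arXiv:0801.3748.
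\bibitem{DeSe} R.~Denk, J.~Seiler, On the maximal $L_p$-regularity of parabolic mixed-order systems, J. Evol. Equ. 11 (2011), 371--404.
\bibitem{DuSi} X.~T.~Duong, G.~Simonett, $H_\infty$-calculus for elliptic operators with nonsmooth coefficients, Differential Integral Equations 10 (1997), 201--217.
\bibitem{DuYa} X.~T.~Duong, L.~Yan, Bounded holomorphic functional calculus for non-divergence form differential operators, Differential Integral Equations 15 (2002), 709--730.
\bibitem{EsSe} J.~Escher, J.~Seiler, Bounded $H_\infty$-calculus for pseudodifferential operators and applications to the Dirichlet-Neumann operator, Trans. Amer. Math. Soc. 360 (2008), 3945--3973.
\bibitem{GCRF} J.~Garc\'ia-Cuerva, J.~L.~Rubio de Francia, Weighted Norm Inequalities and Related Topics, North-Holland, 1985.
\bibitem{GoKr} I.~Gohberg, M.~G.~Krein, Theory and Applications of Volterra Operators in Hilbert Space, Amer. Math. Soc., 1970.
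\bibitem{Ka} N.~J.~Kalton, Perturbations of the $H^\infty$-calculus, Collect. Math. 58 (2007), 291--325.
\bibitem{KwPe} S.~Kwapie\'n, A.~Pe{\l}czy\'nski, The main triangle projection in matrix spaces and its applications, Studia Math. 34 (1970), 43--68.
\bibitem{LvN} E.~Lorist, J.~van Neerven, The bounds $\hbar_{p,X}\lesssim(\beta_{p,X})^2$ and $\beta_{p,X}\lesssim(\hbar_{p,X})^2$ are sharp, arXiv:2609.10444.
\bibitem{Mc} A.~McIntosh, Operators which have an $H_\infty$ functional calculus, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.
\bibitem{McYa} A.~McIntosh, A.~Yagi, Operators of type $\omega$ without a bounded $H_\infty$ functional calculus, Proc. Centre Math. Anal. Austral. Nat. Univ. 24 (1990), 159--172.
\bibitem{Me} Y.~Meyer, Wavelets and Operators, Cambridge University Press, 1992.
\bibitem{We} L.~Weis, Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity, Math. Ann. 319 (2001), 735--758.
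\end{thebibliography}

\end{document}
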